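\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Formation of a current sheet in the Hahm--Kulsrud--Taylor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relaxation of a smooth sheared magnetic field between deformed conducting walls. For walls given by arbitrary smooth graphs, we show that the state of least energy compatible with the frozen-in condition is unique, and is continuous off the resonant line. We prove that it carries a current sheet for small resonant deformations of any wavelength and for long-wave deformations of any amplitude. We also justify the sheet profile predicted by the theory of Rosenbluth, Dagazian and Rutherford.
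\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

A planar ideal plasma at rest, with magnetic field $h$ and total pressure $q$, obeys
\begin{equation}\label{mhs}
\Div(h\otimes h)=\nabla q,\quad \Div h=0\quad\text{in }\Om,\qquad h\cdot n=0\quad\text{on }\p\Om .
\end{equation}
Let $\T=\R/\ell\mathbb Z$, and let $\av{\cdot}$ be the mean over $x\in\T$. In the flat channel $\Om_0=\T\times(-1,1)$, with coordinates $(x,a)$, the field $h_0=(a,0)$ solves \eqref{mhs}. It reverses its direction on the \emph{resonant line} $a=0$.

We deform the walls and keep the area fixed:
\[
\Om=\{(x,y):f_-(x)<y<f_+(x)\},\qquad f_\pm\in C^\infty(\T),\quad f_-<f_+,\quad \av{f_\pm}=\pm1 .
\]
We write $L=\max_\pm\|f_\pm'\|_{L^\infty}$ and $K=\max_\pm\|f_\pm''\|_{L^\infty}$. An ideal incompressible plasma transports its field by a smooth diffeomorphism $\Phi:\overline\Om_0\to\overline\Om$ of Jacobian one which maps the upper wall to the upper wall. The accessible fields therefore form the set
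\[
\mathcal O=\big\{\alpha\nabla^\perp\alpha:\ \alpha=a\circ\Phi^{-1}\big\},\qquad \nabla^\perp=(\p_2,-\p_1).
\]
We call $\alpha$ the label of the field. The Hahm--Kulsrud--Taylor (HKT) problem asks for the state reached by minimizing
\[
E(h)=\frac12\int_\Om|h|^2\qquad\text{over }\mathcal O,
\]
and whether that state contains a current sheet, that is, a jump of the tangential field. The classical walls are
\begin{equation}\label{cos}
f_\pm=\pm(1+\delta\cos kx),\qquad \ell=2\pi/k,\quad 0<\delta<1 .
\end{equation}

\subsection{Backgrounds}

Arnold \cite{Ar} and Moffatt \cite{Mo} proposed to find equilibria by lowering the energy of a frozen-in field. Grad \cite{Gr} and Parker \cite{Pa} argued that, even for smooth data, ideal equilibria should in general have singular currents. The HKT problem is the standard test of this prediction.

Hahm and Kulsrud \cite{HK} found a current sheet in the linearized problem. Their solution cannot be correct near the resonant line, because its magnetic lines cross there. A nonlinear boundary layer which removes the crossing had been introduced by Rosenbluth, Dagazian and Rutherford \cite{RDR} for the internal kink; see also \cite{BP}. It was adapted to the HKT problem in \cite{Z2}, and it agrees with the computations of \cite{Z1,Z2,Hu}. These results are formal or numerical.

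On the rigorous side, compactness gives weak limits of minimizing sequences, but no information on their singularities. The deformation theorems of \cite{CS,CDG} do not allow a curve of zeros of the field. The results of \cite{DG,EP} are obstructions to smooth equilibria and do not describe the relaxed state. Minimization of the Dirichlet integral with prescribed areas of the level sets was studied in \cite{LS}, in connection with Grad's equation. In the stepped-pressure equilibria of \cite{BL,ELP} the sheets are inserted by construction. The recent smooth counterexamples to Grad's conjecture \cite{GLT,La} build the domain together with the field. To our knowledge, neither the formation of the HKT sheet nor the boundary layer of \cite{RDR} has been established before.

\subsection{Main results}

Our first theorem has no smallness assumption.

\begin{theorem}\label{thm1}
There is $u\in W^{1,\infty}(\Om)\cap C^1(\Om)$ such that every minimizing sequence of $E$ in $\mathcal O$ converges in $L^2(\Om)$ to $h=\nabla^\perp|u|$. It has the following properties.
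\begin{itemize}
\item[1.] For each $a\in(-1,1)$, the set $\{u=a|a|/2\}$ is the graph of an $L$-Lipschitz function $f(\cdot,a)$ with mean $a$.
\item[2.] The field $h$ is a weak solution of \eqref{mhs}, with $q\in H^1(\Om)\cap L^\infty(\Om)\cap C(\Om)$.
\item[3.] The field $h$ is continuous off $\Gamma=\{u=0\}$. On $\Gamma$ it has continuous limits $h^+$ from above and $h^-$ from below, and
\[
h^+=-h^-,\qquad |h^\pm|^2=2\big(q-\min_\Gamma q\big).
\]
Where $h^\pm\ne0$, the curve $\Gamma$ is $C^1$ and $h^\pm$ is tangent to it.
\end{itemize}
\end{theorem}

We call $h$ the \emph{relaxed state}. It contains a current sheet exactly when
\[
\Sigma=\max_\Gamma|h^\pm|
\]
is positive. The next two theorems estimate $\Sigma$.

\begin{theorem}\label{thm2}
There is an absolute constant $C_*$ such that, for all periods and all walls,
\[
\av{|f_+-f_--2|}\le C_*(\Sigma+L).
\]
\end{theorem}

Let $\mathcal T$ be the Fourier multiplier on $\T$ with symbol $k/\sinh k$.

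\begin{theorem}\label{thm3}
Let $f_\pm=\pm1+\delta\eta_\pm$, where $\eta_\pm$ are smooth with zero mean. There is a unique pair consisting of $g\in C(\T)$ with $\min g=0$ and a measurable $F:\R\to[0,\infty)$ such that, for almost every $t$ and $x$,
\begin{equation}\label{rdr}
\Big\langle\frac{|t|}{\sqrt{F(t)+g}}\Big\rangle=1,\qquad
\int_\R\Big(\frac{|t|}{\sqrt{F(t)+g(x)}}-1\Big)dt=\mathcal T(\eta_+-\eta_-)(x).
\end{equation}
As $\delta\to0$,
\[
\delta^{-2}|h^\pm(x,f(x,0))|^2\to g(x)\quad\text{uniformly on }\T .
\]
If $\eta_+\neq\eta_-$, then $g\not\equiv0$, so that $\Sigma/\delta$ has a positive limit.
\end{theorem}

The system \eqref{rdr} is the one derived formally in \cite{RDR,Z2}. For the walls \eqref{cos} we have $\av{|f_+-f_--2|}=4\delta/\pi$ and $L=k\delta$. Hence a sheet forms for every $\delta\in(0,1)$ if $k<4/(\pi C_*)$, and for every $k$ if $\delta$ is small.

\begin{corollary}\label{cor}
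If $\Sigma>0$, then $\mathcal O$ contains no solution of \eqref{mhs}. Moreover, the current density of every minimizing sequence is unbounded in $L^s(\Om)$ for each $s>1$.
\end{corollary}

\begin{remark}
Theorem \ref{thm1} covers steep walls, but we do not decide whether $\Sigma>0$ for them. Our results concern the variational problem. We do not prove that a time-dependent model reaches the minimal energy.
\end{remark}

Our formulation resembles that of Sun, Wang and Zhang \cite{SWZ}. They evaluate the momentum equation on a current-vortex sheet $x_3=f$ and obtain an equation for the height $f$, in which magnetic tension is a coercive second-order term. For a plasma at rest, the underlying identity is
\begin{equation}\label{swz}
N\cdot\nabla q=\sum_{i,j}h_ih_j\,\p_i\p_jf,\qquad N=(-\nabla f,1).
\end{equation}
In \cite{SWZ} the sheet is given initially and coercivity is a hypothesis. Here there is no sheet initially, and the tension vanishes on the one line where a sheet is expected.

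We impose the normal force balance \eqref{swz} on \emph{every} magnetic line, and take the heights of all the lines as the unknown. This gives a degenerate elliptic equation. Since \eqref{swz} is quadratic in $h$, the equation does not see the reversal of the field. The slope of the lines and the total pressure are conjugate functions for the weight $|h|^2$, and this yields estimates that survive the degeneracy.

The strength of the sheet is the oscillation of $q$ on $\Gamma$, up to a square root. An energy inequality shows that if this oscillation is small, the lines on the two sides of $\Gamma$ must have nearly the same shape. The walls force different shapes, and so a sheet must form.

Several tools are classical. The height function is Dubreil-Jacotin's unknown for water waves. The maximum principle for the direction of a steady flow appears in \cite{HN}. The calibration of Section \ref{sec:var}, built from the translates of a monotone solution, follows the idea of \cite{AAC}.

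Section 2 sets up a regularized system, Section 3 gives uniform estimates for it, and Section 4 solves it. Sections 5 and 6 prove Theorem \ref{thm1} and Corollary \ref{cor}. Sections 7 and 8 prove Theorems \ref{thm2} and \ref{thm3}. Two standard lemmas are recalled in the appendix.

\section{Reformulation of the problem}

\subsection{The equation of the magnetic lines}

Suppose that $h=\alpha\nabla^\perp\alpha\in\mathcal O$ and $\p_2\alpha>0$. The line $\{\alpha=a\}$ is then a graph $y=f(x,a)$, and conservation of area gives $\av{f(\cdot,a)}=a$. Put
\[
w=f_x,\qquad J=f_a>0 .
\]
We identify functions on $\Om_0$ and on $\Om$ through $(x,a)\mapsto(x,f(x,a))$. Subscripts $x,a$ denote derivatives in $\Om_0$, while $\nabla=(\p_1,\p_2)$ acts in $\Om$. Thus
\[
\p_2=J^{-1}\p_a,\qquad \p_1=\p_x-w\p_2,\qquad dx\,dy=J\,dx\,da .
\]
We have $h=\frac aJ(1,w)$ and $h\cdot\nabla=\frac aJ\p_x$. The component of \eqref{mhs} along $h$ says that $q-|h|^2/2$ depends only on $a$. The normal component is \eqref{swz}. Together they are equivalent to
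\begin{equation}\label{lines}
q=p(a)+\frac{a^2(1+w^2)}{2J^2},\qquad q_a=\Big(\frac{a^2w}{J}\Big)_x .
\end{equation}
In particular $\av q$ is independent of $a$, and we normalize it to be zero.

\subsection{The regularized system}

Fix a smooth, even, positive function $\sigma_1$ such that $\sigma_1(a)=|a|$ for $|a|\ge1$, $|a|/2\le\sigma_1(a)\le1$ for $|a|\le1$, and $\int_0^1\sigma_1=1/2$. For $0<\e<1/2$ put
\[
\sigma(a)=\e\sigma_1(a/\e),\qquad \Psi_\e(a)=\int_0^a\sigma,\qquad \Psi(a)=\frac{a|a|}2 .
\]
Then $\sigma=|a|$ and $\Psi_\e=\Psi$ for $|a|\ge\e$. We consider
\begin{equation}\label{reg}
\left\{\begin{aligned}
&q_a=\Big(\frac{\sigma^2w}{J}\Big)_x,\qquad q=p(a)+\Pi,\qquad \Pi=\frac{\sigma^2(1+w^2)}{2J^2}-\e J,\\
&J>0,\qquad \av f=a,\qquad \av q=0,\qquad f(\cdot,\pm1)=f_\pm .
\end{aligned}\right.
\end{equation}
Note that $\av J=1$ and $p=-\av\Pi$. This is the Euler--Lagrange system, under the constraint $\av f=a$, of the functional
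\[
\int_{\Om_0}W\,dx\,da,\qquad W(a,w,J)=\sigma^2\,\frac{1+w^2}{2J}+\frac\e2J^2 .
\]
The Hessian of $W$ in $(w,J)$ is positive definite, since
\[
W_{ww}=\frac{\sigma^2}J,\qquad W_{wJ}=-\frac{\sigma^2w}{J^2},\qquad W_{JJ}=\frac{\sigma^2(1+w^2)}{J^3}+\e .
\]
By convexity, a smooth solution of \eqref{reg} minimizes the functional.

\subsection{A first-order system for the slope and the pressure}

Because $J_x=w_a$, a smooth solution satisfies
\begin{equation}\label{CRL}
q_a=W_{ww}w_x+W_{wJ}w_a,\qquad q_x=-W_{wJ}w_x-W_{JJ}w_a .
\end{equation}
Put $\rho=\sigma/J$. In the variables of $\Om$, \eqref{CRL} becomes
\begin{equation}\label{CR}
\p_2q=\rho^2\p_1w,\qquad \p_1q=-(\rho^2+\e J)\p_2w .
\end{equation}
Hence each of $w$ and $q$ solves an elliptic equation in divergence form without lower-order terms. Both obey the maximum and minimum principles on every subdomain.

Their Jacobian is
\[
e=\p_1w\,\p_2q-\p_2w\,\p_1q=\rho^2(\p_1w)^2+(\rho^2+\e J)(\p_2w)^2,
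\]
so that
\begin{equation}\label{e}
\rho^2|\nabla w|^2\le e,\qquad |\nabla q|^2\le(\rho^2+\e J)\,e .
\end{equation}
For a Lipschitz function $\chi$, Stokes' formula gives
\begin{equation}\label{jac}
\int_\Om\chi'(q)\,e=\int_\T\big[\chi(q)f_{xx}\big]_{a=-1}^{a=1}\,dx\le K\int_{\p\Om}|\chi(q)| .
\end{equation}

\section{Uniform estimates for the regularized system}

Let $\Om_r\subset\Om$ be the region $|a|<r$. For $0\le r\le1$, let $\omega(r)$ be the oscillation of $q$ on the set $|a|\le r$. Since $\av q=0$, we have $|q|\le\omega(r)$ on that set.

\begin{proposition}\label{prop:unif}
Every smooth solution of \eqref{reg} satisfies
\begin{align}
&|w|\le L,\qquad \omega(1)\le CK,\label{u1}\\
&\rho^2+\e J\le C\big(r^2+\e+\omega(r)\big)\quad\text{for }|a|\le r,\label{u2}\\
&\int_{\Om_r}e\le CK\omega(r),\qquad \int_{\Om_r}|\nabla q|^2\le CK\omega(r)\big(r^2+\e+\omega(r)\big).\label{u3}
\end{align}
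The constant $C$ depends only on $\ell$, on upper bounds for $L$ and $K$, and on a positive lower bound for $f_+-f_-$.
\end{proposition}

\begin{proof}
{\bf Step 1.} The maximum principle gives $|w|\le L$. Each line contains a point where $J=1$, and on each line $\Pi$ has the same oscillation as $q$. Hence
\[
|\Pi|\le C\big(r^2+\e+\omega(r)\big)\quad\text{for }|a|\le r .
\]
If $J\le1$, then $\e J\le\e$, and if $J\ge1$, then $\rho\le\sigma$. In both cases one of the two terms of $\Pi$ is under control, and \eqref{u2} follows.

In \eqref{jac}, let $\chi$ be the truncation to the range of $q$ on $\Om_r$. This range contains $0$, so $|\chi|\le\omega(r)$. Together with \eqref{e} and \eqref{u2}, this gives \eqref{u3}.

{\bf Step 2.} Put $\Lambda=1+\omega(1)$. We claim that
\begin{equation}\label{L1}
\|q\|_{L^1(\Om)}\le C\Lambda^{5/6}.
\end{equation}
Comparison with the linear interpolation of the walls gives $\int_{\Om_0}W\le C$. Since $|\Pi|J\le2W$ and $\av J=1$,
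\[
\int_\Om|q|\le2\int_{\Om_0}W+\ell\int_{-1}^1|\av\Pi|\,da\le C+C\int_{-1}^1\av{\rho^2}\,da .
\]
We have $\rho^2\le C\Lambda$ and $\rho\le2W/\sigma$. Therefore
\[
\av{\rho^2}\le C\min\big(\Lambda,\ \Lambda^{1/2}\av W/\sigma\big)\le C\Lambda^{5/6}\av W^{1/3}\sigma^{-1/3}.
\]
As $\int_{-1}^1\sigma^{-1/2}\le C$, H\"older's inequality gives \eqref{L1}.

{\bf Step 3.} Take $\chi(q)=(q-\lambda)_+$ in \eqref{jac}. We obtain
\[
\int_{\{q>\lambda\}}|\nabla q|^2\le CK\Lambda\int_{\p\Om}(q-\lambda)_+ .
\]
By Lemma \ref{lem:stamp},
\begin{equation}\label{DG}
\max q\le\lambda+CK\Lambda\,|\{q>\lambda\}|^{1/2}\quad\text{if }|\{q>\lambda\}|\le|\Om|/2 .
\end{equation}
The same holds for $-q$.

Choose $\lambda=\Lambda^{11/12}$. By \eqref{L1}, $|\{|q|>\lambda\}|\le C\Lambda^{-1/12}$. So either $\Lambda\le C$, or \eqref{DG} applies and gives $\Lambda\le C\Lambda^{23/24}$. In both cases $\Lambda\le C$. Finally, \eqref{DG} with $\lambda$ a median of $q$ gives $\omega(1)\le CK$.
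\end{proof}

In particular $q$, $p$, $\rho$ and $\e J$ are bounded uniformly in $\e$. By \eqref{u3} and Lemma \ref{lem:CL}, the functions $q$ are equicontinuous on compact subsets of $\Om$.

\section{Construction of approximate solutions}

\begin{proposition}
For every $\e\in(0,1/2)$, the system \eqref{reg} has a solution $f\in C^\infty(\overline\Om_0)$.
\end{proposition}

\begin{proof}
We use the method of continuity with the walls $\pm(1-\tau)+\tau f_\pm$, $0\le\tau\le1$. For $\tau=0$, $f=a$ is a solution. Constants in this proof may depend on $\e$.

{\bf Step 1.} \emph{Closedness.} By Proposition \ref{prop:unif}, $w$ is bounded and $c\le J\le C$. Thus \eqref{CRL} gives a uniformly elliptic equation $\Div_{x,a}(D^2W\,\nabla_{x,a}w)=0$, with smooth Dirichlet data. The De Giorgi--Nash theorem bounds $w$ in $C^\gamma(\overline\Om_0)$ for some $\gamma\in(0,1)$. Caccioppoli's inequality then bounds the Dirichlet integral of $w$ on discs of radius $r$ by $Cr^{2\gamma}$. By \eqref{CRL} the same holds for $q$, so Morrey's growth theorem bounds $q$ in $C^\gamma(\overline\Om_0)$. See \cite[Chapters 7 and 8]{GT}.

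Since $\p\Pi/\p J\le-\e$, we can write $J=\mathcal J(a,w,q-p)$, where $\mathcal J$ is smooth and has a negative derivative in its last argument. The identity $\av J=1$ determines $p(a)$ implicitly. Hence a bound for $(w,q)$ in $C^{m,\gamma}$ gives a bound for $p$, $J$ and $D^2W$ in $C^{m,\gamma}$. Schauder's estimate and \eqref{CRL} then bound $(w,q)$ in $C^{m+1,\gamma}$. All derivatives of $f$ are therefore bounded uniformly in $\tau$.

{\bf Step 2.} \emph{Openness.} Let $\mathbb P\zeta=\zeta-\av\zeta$. The equation is $\mathbb P\big((W_w)_x+(W_J)_a\big)=0$. Its linearization at a smooth solution is
\[
\zeta\mapsto\mathbb P\Div_{x,a}(D^2W\,\nabla_{x,a}\zeta).
\]
This is an isomorphism from $\{\zeta\in H^4\cap H^1_0:\av\zeta=0\}$ onto $\{z\in H^2:\av z=0\}$. Indeed, the Lax--Milgram theorem gives a weak solution, and difference quotients give its tangential derivatives. The normal derivatives are recovered from the equation, because $\mathbb PW_{JJ}$ is positive definite on functions of $x$ with zero mean and depends smoothly on $a$.

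The implicit function theorem gives solutions in $H^4\subset C^{2,\gamma}$ for nearby $\tau$. They are smooth by the bootstrap of Step 1.
\end{proof}

\section{The limit system}\label{sec:limit}

In this section and the next, a superscript $\e$ marks the solution of \eqref{reg}. Let $\alpha^\e$ be its label, defined by $\alpha^\e(x,f^\e(x,a))=a$. Put $u^\e=\Psi_\e(\alpha^\e)$. Then
\begin{equation}\label{grad}
\nabla u^\e=\rho^\e(-w^\e,1),\qquad \tfrac12|\nabla u^\e|^2=q^\e-p^\e(\alpha^\e)+\e J^\e .
\end{equation}

\medskip
{\bf Step 1.} \emph{Compactness.} For $a<a'$, the function $f^\e(\cdot,a')-f^\e(\cdot,a)$ is positive and $2L$-Lipschitz, and has mean $a'-a$. It is therefore at most $C\sqrt{a'-a}$. It is at least $c(\Psi(a')-\Psi(a))$, because $J^\e\ge c\sigma$.

Along a sequence $\e\to0$, which we fix from now on, $f^\e$ thus converges uniformly to a function $f$ that is strictly increasing in $a$. The labels converge uniformly to the label $\alpha$ of $f$, and $u^\e\to u=\Psi(\alpha)\in W^{1,\infty}(\Om)$. This gives property 1 of Theorem \ref{thm1}. We may also assume that $q^\e\to q$ weakly in $H^1(\Om)$ and locally uniformly in $\Om$. For each $a_0<1$, the convergence is then also uniform in the variables $(x,a)$ for $|a|\le a_0$.

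\medskip
{\bf Step 2.} \emph{The term $\e J^\e$ tends to zero uniformly for $|a|\le a_0$.} Suppose that $\e J^\e\ge\mu>0$ at some point, for arbitrarily small $\e$. At that point $\Pi^\e\le-\mu/2$. By equicontinuity of $q^\e$, we have $\Pi^\e\le-\mu/4$ on an arc of fixed length of the same line. On this arc $J^\e\ge\mu/(4\e)$, which contradicts $\av{J^\e}=1$.

\medskip
{\bf Step 3.} \emph{Convergence of $p^\e$.} Fix $a_*\in(-1,1)$. Let $\underline p\le\overline p$ be the lower and upper limits of $p^\e(a)$ as $(\e,a)\to(0,a_*)$. By \eqref{grad} and Step 2, $\overline p\le\min_xq(x,a_*)$.

Consider a point of the line $\{\alpha=a_*\}$ where $q>\overline p$. By \eqref{grad}, $\rho^\e\ge c>0$ in a fixed disc about this point, for small $\e$. By \eqref{e}, \eqref{u3} and Lemma \ref{lem:CL}, the functions $w^\e$ are equicontinuous in a smaller disc. Any limit $w$ satisfies $\p_1u=-w\p_2u$, and $\p_2u\ge c$ there. So the whole sequence $w^\e$ converges uniformly near the point.

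If $a_*=0$, evaluate \eqref{reg} at a point of each line where $J^\e=1$. There $\Pi^\e\to0$, so $\underline p\ge\min_xq(x,0)$. Thus $\underline p=\overline p=\min_xq(x,0)$.

If $a_*\neq0$, we use
\[
1=\av{J^\e}=\Big\langle\frac{\sigma\sqrt{1+(w^\e)^2}}{\sqrt{2(q^\e-p^\e+\e J^\e)}}\Big\rangle .
\]
Fatou's lemma along a sequence realizing $\overline p$ shows first that
\begin{equation}\label{ae}
q(x,a_*)>\overline p\quad\text{for almost every }x .
\end{equation}
It then shows that $I(\overline p)\le1$, where
\[
I(\lambda)=\Big\langle\frac{|a_*|\sqrt{1+w^2}}{\sqrt{2(q(\cdot,a_*)-\lambda)}}\Big\rangle .
\]
If $\underline p<\overline p$, dominated convergence along a sequence realizing $\underline p$ gives $1=I(\underline p)<I(\overline p)$. This is impossible.

The joint limit therefore exists at every $a_*$. Consequently $p^\e$ converges locally uniformly on $(-1,1)$ to a continuous function $p$, and $p(0)=\min_\Gamma q$.

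\medskip
{\bf Step 4.} \emph{Regularity.} By \eqref{grad}, $|\nabla u^\e|^2\to2(q-p(\alpha))$ locally uniformly in $\Om$. By Step 3, the direction of $\nabla u^\e$ converges locally uniformly on the open set where this limit is positive. Hence $\nabla u^\e$ converges locally uniformly in $\Om$, and
\begin{equation}\label{C1}
u\in C^1(\Om),\qquad |\nabla u|^2=2\big(q-p(\alpha)\big).
\end{equation}
Since $h=\nabla^\perp|u|=\operatorname{sgn}(u)\nabla^\perp u$, property 3 follows. We also record that
\begin{equation}\label{Sigma}
\omega^\e(0)\to\osc_\Gamma q=\Sigma^2/2 .
\end{equation}

\medskip
{\bf Step 5.} \emph{Force balance.} Let $H^\e=\nabla^\perp u^\e=\rho^\e(1,w^\e)$. By \eqref{reg}, the vertical component of $H^\e\cdot\nabla H^\e$ is $\p_2q^\e$, and its scalar product with $(1,w^\e)$ is $q^\e_x+\e J^\e_x$. Therefore
\[
\Div(H^\e\otimes H^\e)=\nabla q^\e+(\e J^\e_x,0).
\]
For $\varphi\in C_c^\infty(\Om)$,
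\[
\int_\Om\varphi\,\e J^\e_x=-\frac\e2\int_{\Om_0}\varphi_x(J^\e)^2=-\frac12\int_\Om\e J^\e(\p_1\varphi+w^\e\p_2\varphi)\to0 .
\]
Moreover $H^\e\otimes H^\e\to h\otimes h$ boundedly and almost everywhere. Finally, $|u|$ is constant on the walls, so $h$ is tangent to them. This proves property 2.

\section{From the limit system to the variational problem}\label{sec:var}

Let $\mathcal K$ be the set of $v\in H^1(\Om)$ such that $v=1/2$ on the upper wall, $v=-1/2$ on the lower wall, and
\[
|\{v<\Psi(a)\}|=\ell(1+a)\qquad(-1\le a\le1).
\]
This set is closed under weak $H^1$ convergence, and it contains $u$. A field in $\mathcal O$ with label $\beta$ equals $\nabla^\perp|v|$, where $v=\Psi(\beta)\in\mathcal K$. Its energy is $\frac12\int|\nabla v|^2$.

\subsection{A calibration}

We regard $\mathbf n^\e=\rho^\e(-w^\e,1)$ and $J^\e$ as functions of $(x,a)$.

\begin{lemma}\label{lem:cal}
Let $A\in H^1(\Om)$ take values in $[-1,1]$ and equal $\pm1$ on the wall $y=f_\pm$. Put $v=\Psi_\e(A)$. Then
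\[
\frac12\int_\Om|\nabla v|^2=I_\e+\frac12\int_\Om|\nabla v-\mathbf n^\e(x,A)|^2+\int_\Om\big(p^\e(A)-\e J^\e(x,A)\big),
\]
where $I_\e$ does not depend on $A$.
\end{lemma}

\begin{proof}
By \eqref{reg} and $\av{q^\e}=0$, there is a smooth periodic function $G^1(x,a)$ with $G^1_x=q^\e$ and $G^1_a=\sigma^2w^\e/J^\e$. Choose $G^2$ with $G^2_a=\sigma^2/J^\e$. Evaluating at $(x,A(x,y))$, we find
\[
\mathbf n^\e\cdot\nabla v=-\p_1[G^1(x,A)]+q^\e(x,A)+\p_2[G^2(x,A)].
\]
Also $\frac12|\mathbf n^\e|^2=q^\e-p^\e+\e J^\e$. Subtract and integrate. The integral of the divergence depends only on the boundary values of $A$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}

Let $v\in\mathcal K$ and $\beta=\Psi^{-1}(v)$. We apply Lemma \ref{lem:cal} to $A=\Psi_\e^{-1}(v)$ and to $A=\alpha^\e$.

The function $\Psi_\e^{-1}(v)$ equals $\beta$ outside a set of area $2\ell\e$, and $\beta$ has the same distribution as $\alpha^\e$. The two integrals of $p^\e(A)$ thus differ by $O(\e)$. The integrals of $\e J^\e(x,A)$ tend to zero, by Step 2 of Section \ref{sec:limit} and dominated convergence. For $A=\alpha^\e$ the square term vanishes. In the limit we get
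\begin{equation}\label{gap}
\int_\Om|\nabla v|^2=\int_\Om|\nabla u|^2+\int_\Om|\nabla v-\mathbf n(x,\beta)|^2,\qquad \mathbf n(x,a)=(\nabla u)(x,f(x,a)).
\end{equation}
So $u$ minimizes the Dirichlet integral on $\mathcal K$.

Suppose that $v$ is another minimizer. By \eqref{gap}, $\nabla v=\mathbf n(x,\beta)$. Hence $v$ is Lipschitz, it is $C^1$ where $|v|<1/2$, and it satisfies $\p_2v\ge0$ and $|\p_1v|\le L\p_2v$. Extend $v$ by $\pm1/2$ beyond the walls. For $|a|<1$, the sets $\{v<\Psi(a)\}$ and $\{v\le\Psi(a)\}$ are then bounded by Lipschitz graphs. These sets have the same area in $\Om$, so the two graphs coincide. Thus $\{v=\Psi(a)\}$ is a Lipschitz graph $\tilde f(\cdot,a)$ of mean $a$.

For $a\ne0$, \eqref{ae} and \eqref{C1} show that $\mathbf n(x,a)\ne0$ for almost every $x$. At such $x$, the graphs of $\tilde f(\cdot,a)$ and $f(\cdot,a)$ have the same normal. They also have the same mean. Hence $\tilde f=f$ and $v=u$.

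Next, the map
\[
(x,f^\e(x,a))\mapsto\Big(\int_0^xJ^\e(s,a)\,ds,\ a\Big)
\]
is a diffeomorphism of $\overline\Om$ onto $\overline\Om_0$ of Jacobian one. So $\alpha^\e\nabla^\perp\alpha^\e\in\mathcal O$. The modulus of this field is at most $2|\nabla u^\e|$, and it equals $|\nabla u^\e|$ outside a set of area $2\ell\e$. Therefore
\[
\inf_{\mathcal O}E=\frac12\int_\Om|\nabla u|^2 .
\]
Let $\nabla^\perp|v_n|$ be a minimizing sequence in $\mathcal O$. By uniqueness, $v_n\to u$ weakly in $H^1$. The norms converge, so the convergence is strong. Since $v\mapsto|v|$ is continuous on $H^1$, we conclude that $\nabla^\perp|v_n|\to h$ in $L^2$. \qed

\subsection{Proof of Corollary \ref{cor}}

Suppose that $\tilde h=\beta\nabla^\perp\beta\in\mathcal O$ solves \eqref{mhs} with pressure $\tilde q$. On the annulus $\{\beta\ge0\}$ write $\nabla^\perp\beta=|\nabla\beta|(\cos\theta,\sin\theta)$, with $\theta$ smooth and $\theta=\arctan f_+'$ on the upper wall. Since $\Div\tilde h=0$,
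\[
\nabla\tilde q=\tilde h\cdot\nabla\tilde h=|\tilde h|^2(-\p_2\theta,\p_1\theta).
\]
Thus $\Div(|\tilde h|^2\nabla\theta)=0$.

Test this equation with $(\pm\theta-\arctan L)_+$. There is no boundary term on $\{\beta=0\}$, because $\tilde h$ vanishes there. We obtain $|\theta|\le\arctan L$. The same argument applies below the resonant line. So $\p_2\beta>0$, and the lines of $\tilde h$ form a smooth solution of \eqref{lines}.

The proof of Lemma \ref{lem:cal} applies to this solution, with $\e=0$, $\sigma=|a|$ and smooth labels $A$. It shows that $\tilde h$ minimizes $E$ on $\mathcal O$. By Theorem \ref{thm1}, $\tilde h=h$. Then $h$ is continuous, and $\Sigma=0$.

Finally, suppose that the currents of a minimizing sequence are bounded in $L^s$ for some $s>1$. Then $\Delta|u|\in L^s$, so $h\in W^{1,s}_{\rm loc}$. Thus $h$ is continuous on almost every vertical segment, which again forces $\Sigma=0$. \qed

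\section{Strength of the current sheet}

From now on we work with the smooth solutions of \eqref{reg} and drop the superscript $\e$. The system is invariant under $f(x,a)\mapsto-f(x,-a)$ together with reflection of the walls. Estimates proved for $a>0$ therefore hold for $a<0$ as well.

\subsection{An energy inequality near the resonant line}

Put
\[
\phi(J)=(J-1)(1-J^{-2})=\frac{(J-1)^2(J+1)}{J^2}.
\]
The following inequalities are elementary:
\begin{equation}\label{phi}
\begin{gathered}
(1-J)_+^2\le\phi,\qquad J^{-1}\le2+4\phi,\qquad J^{-2}\le4+4\phi,\\
|J^{-1}-1|\le|J-1|+\phi,\qquad |J^{-2}-1+2(J-1)|\le2\phi .
\end{gathered}
\end{equation}
Since $\av J=1$, we also have
\begin{equation}\label{J1}
\av{|J-1|}=2\av{(1-J)_+}\le2\min\big(1,\av\phi^{1/2}\big).
\end{equation}
Define
\[
D(a)=\int_0^a\sigma^2\av\phi,\qquad Z(a)=\int_0^a\av{|J-1|}.
\]

\begin{lemma}\label{lem:cacc}
Let $L\le1/4$ and $\e\le r\le a\le1$. With an absolute constant $C$,
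\begin{align}
&D(a)\le8L^2a^3+4\omega(0)Z(a),\label{c1}\\
&\int_r^a\av{|J-1|}\le C\Big(La+\sqrt{\omega(0)Z(a)/r}\Big),\label{c2}\\
&Z(a)\le C\big(\sqrt{\omega(0)}+\e+La\big).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
We compute $\av{q(J-1)}$ in two ways. First, the formula for $\Pi$ gives
\[
\av{q(J-1)}=\av{\Pi(J-1)}\le-\frac{\sigma^2}2\av\phi+\frac{\sigma^2}2\av{w^2/J}.
\]
Second, $q=q(\cdot,0)+G_x$, where $G=\int_0^a\sigma^2w/J$. Using $J_x=w_a$ and integrating by parts in $x$ and in $a$, we get
\[
\int_0^a\av{q(J-1)}=\int_0^a\av{q(\cdot,0)(J-1)}-\av{Gw}(a)+\int_0^a\sigma^2\av{w^2/J}.
\]
Comparing the two and using \eqref{phi},
\[
\tfrac12D(a)\le\omega(0)Z(a)+|\av{Gw}(a)|\le\omega(0)Z(a)+L^2\big(2a^3+4D(a)\big).
\]
As $4L^2\le1/4$, this is \eqref{c1}.

Let $s=2^{-m}a>r$. By \eqref{J1} and the Cauchy--Schwarz inequality, the integral of $\av{|J-1|}$ over $[s/2,s]\cap[r,a]$ is at most
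\[
2s^{-1/2}D(s)^{1/2}\le C\Big(Ls+\sqrt{\omega(0)Z(a)/s}\Big).
\]
Summing over $m$ gives \eqref{c2}.

By \eqref{J1}, $Z(r)\le2r$. So \eqref{c2} and Young's inequality give
\[
Z(a)\le C\big(r+La+\omega(0)/r\big).
\]
Choose $r=\sqrt{\omega(0)}+\e$ to obtain \eqref{c3}. If this number exceeds $a$, use $Z(a)\le2a$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\av{|f_+-f_--2|}\le4$, so we may assume that $L\le1/4$. Since
\[
f_+-f_--2=\int_{-1}^1(J-1)\,da,
\]
\eqref{c3} and its reflection give $\av{|f_+-f_--2|}\le C(\sqrt{\omega(0)}+\e+L)$. Let $\e\to0$ and use \eqref{Sigma}.
\end{proof}

\subsection{An upper bound for small deformations}

For the rest of the paper, $f_\pm=\pm1+\delta\eta_\pm$ with $\delta$ small, and $\e\le\delta^4$. Constants may depend on $\ell$ and $\eta_\pm$, but not on $\delta$ or $\e$. Note that $L,K\le C\delta$.

\begin{lemma}\label{lem:up}
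For $0\le r\le1$, we have $\omega(r)\le C\delta(r+\delta)$.
\end{lemma}

\begin{proof}
Let $\delta\le r\le1/2$ and $\Lambda=r^2+\omega(2r)$. By \eqref{u2} and \eqref{u3},
\[
|\nabla u^\e|\le C\sqrt\Lambda\quad\text{in }\Om_{2r},\qquad \int_{\Om_{2r}}|\nabla q|^2\le C\delta\,\omega(2r)\Lambda .
\]
Take a regular value of $q$ that is attained in $\Om_r$, and a component of the level set which meets $\Om_r$. By the maximum principle, it is not a contractible closed curve. So it either winds around the channel inside $\Om_{2r}$, or leaves $\Om_{2r}$. In the second case $u^\e$ changes by at least $3r^2/2$ along it. In both cases its length in $\Om_{2r}$ is at least $cr^2/\sqrt\Lambda$.

The coarea formula and $|\Om_{2r}|=4\ell r$ now give
\[
c\,\omega(r)\frac{r^2}{\sqrt\Lambda}\le\int_{\Om_{2r}}|\nabla q|\le C\big(r\delta\,\omega(2r)\Lambda\big)^{1/2}.
\]
That is,
\begin{equation}\label{iter}
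\omega(r)^2\le C_0\,\delta\,\omega(2r)\big(r^2+\omega(2r)\big)^2r^{-3}.
\end{equation}
By \eqref{u1}, we can fix $M\ge\max(1,18C_0)$ such that $\omega(1)\le M\delta$. Suppose that $r\ge M\delta$ and $\omega(2r)\le2M\delta r$. Then \eqref{iter} gives
\[
\omega(r)^2\le18C_0M\delta^2r^2\le M^2\delta^2r^2 .
\]
By induction, $\omega(r)\le M\delta r$ for all dyadic $r\in[M\delta,1]$. Since $\omega$ is nondecreasing, the lemma follows.
\end{proof}

Lemmas \ref{lem:cacc} and \ref{lem:up} give
\begin{equation}\label{small}
\omega(0)\le C\delta^2,\qquad Z(1)\le C\delta,\qquad D(1)\le C\delta^2 .
\end{equation}

\section{The boundary layer}

We now prove Theorem \ref{thm3}. For each $\delta$ we choose $\e\le\delta^4$ from the sequence of Section \ref{sec:limit}. We take it so small that $\e J\le\delta^3$ for $|a|\le1/2$, and that $q(\cdot,0)$ is within $\delta^3$ of its limit as $\e\to0$. Put $r=\delta^{1/3}$.

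\medskip
{\bf Step 1.} \emph{The outer region.} We show that
\begin{equation}\label{outer}
\delta^{-1}\big(f(\cdot,\pm r)\mp r\big)\to\mathcal T\eta_\pm\quad\text{uniformly on }\T .
\end{equation}
These functions have zero mean and bounded Lipschitz constants, so it is enough to consider each Fourier coefficient. Fix a frequency $k\ne0$ and set
\[
\Xi(a)=\av{fe^{-ikx}},\qquad Q(a)=\av{qe^{-ikx}} .
\]
Then $|\Xi|\le C\delta$, since $|w|\le C\delta$. On $[r,1]$, the system \eqref{reg} gives
\[
Q=-a^2\Xi'+R_1,\qquad Q'=-k^2a^2\Xi+R_2 .
\]
By \eqref{phi} and \eqref{J1}, the remainders satisfy $|R_1|+|R_2|\le C(a^2\av\phi+\delta^2)$. Hence, by \eqref{small},
\[
\int_r^1(|R_1|+|R_2|)\le C\delta^2 .
\]
The function $\chi(a)=a^{-1}\sinh(k(1-a))$ solves $(a^2\chi')'=k^2a^2\chi$. So $V=Q\chi+a^2\chi'\Xi$ satisfies $V'=R_2\chi+R_1\chi'$, and
\[
|V(1)-V(r)|\le C\delta^2r^{-2}.
\]
At the wall, $V(1)=-k\delta\av{\eta_+e^{-ikx}}$. At $a=r$ we have $r^2\chi'(r)=-\sinh k+O(r)$, and
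\[
|Q(r)|\le\omega(0)+C\delta\int_0^r\sigma^2\av{J^{-1}}\le C(\delta^2+\delta r^3)\le C\delta^2 .
\]
It follows that
\[
\Xi(r)=\delta\,\frac k{\sinh k}\av{\eta_+e^{-ikx}}+O(\delta^{4/3}).
\]
This estimate and its reflection prove \eqref{outer}.

\medskip
{\bf Step 2.} \emph{The pressure in the layer.} Put $y=\delta Y$ and $a=\delta t$. The line with label $\delta t$ has mean height $\delta t$ and slope $O(\delta)$. It therefore lies in $|Y-t|\le C$.

Fix $R>0$. By Lemma \ref{lem:up} and \eqref{u3}, the function $\tilde q=\delta^{-2}q$ satisfies
\[
\sup_{|Y|\le R}|\tilde q|\le C_R,\qquad \int_{|Y|\le R}\big(|\p_1\tilde q|^2+\delta^{-2}|\p_Y\tilde q|^2\big)\,dx\,dY\le C_R .
\]
It also obeys the maximum principle. By Lemma \ref{lem:CL}, any sequence $\delta\to0$ has a subsequence along which $\tilde q$ converges locally uniformly. The limit is a continuous function $\gamma$ of $x$ alone.

Put $g=2(\gamma-\min\gamma)$. By Theorem \ref{thm1} and the choice of $\e$, $\delta^{-2}|h^\pm|^2\to g$ uniformly along this subsequence. It remains to identify $g$.

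\medskip
{\bf Step 3.} \emph{The first equation in \eqref{rdr}.} Let $F_\delta(t)=2\big(\min\gamma-\delta^{-2}p(\delta t)\big)$ and $j_\delta(x,t)=J(x,\delta t)$. By \eqref{reg},
\begin{equation}\label{inner}
\frac{\sigma(\delta t)^2}{\delta^2}\,\frac{1+w^2}{j_\delta^2}=F_\delta(t)+g(x)+o(1),
\end{equation}
uniformly for bounded $t$. Evaluating at a zero of $g$, and at a point where $j_\delta=1$, we get $-o(1)\le F_\delta(t)\le t^2+o(1)$.

Fix $t\neq0$ and let $\lambda\ge0$ be a limit point of $F_\delta(t)$. Since $\av{j_\delta}=1$, Fatou's lemma gives $\av{|t|/\sqrt{\lambda+g}}\le1$. If $\lambda>0$, equality holds by uniform convergence. The mean is strictly decreasing in $\lambda$, so only one number has these two properties. Call it $F(t)$. Thus
\[
F_\delta(t)\to F(t),\qquad j_\delta\to j=\frac{|t|}{\sqrt{F(t)+g(x)}}\quad\text{a.e.},\qquad \av j\le1 .
\]

We claim that $\av j=1$ for almost every $t$. If $\{g=0\}$ has positive measure, then $F(t)>0$ for all $t\neq0$, and the claim holds. Otherwise $g>0$ almost everywhere. Consider
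\[
m_\delta(x)=\int_{-R}^Rj_\delta\,dt=\delta^{-1}\big(f(x,R\delta)-f(x,-R\delta)\big).
\]
These functions have mean $2R$ and bounded Lipschitz constants, so they are uniformly bounded. If $g(x)>0$, then $j_\delta(x,\cdot)$ is uniformly bounded on $[-R,R]$ by \eqref{inner}, and $m_\delta(x)\to\int_{-R}^Rj\,dt$. Taking the mean in $x$ gives $\int_{-R}^R\av j\,dt=2R$, which proves the claim.

By Scheff\'e's lemma, $j_\delta\to j$ in $L^1(\T\times(-R,R))$ for every $R$.

\medskip
{\bf Step 4.} \emph{Matching.} By \eqref{c2} and \eqref{small},
\[
\delta^{-1}\int_{R\delta\le|a|\le r}\av{|J-1|}\,da\le C\big(r+R^{-1/2}\big).
\]
On the other hand, $\delta^{-1}\int_{-r}^r(J-1)\,da\to\mathcal T(\eta_+-\eta_-)$ by \eqref{outer}. Letting $\delta\to0$, we obtain
\[
\Big\langle\Big|\int_{-R}^R(j-1)\,dt-\mathcal T(\eta_+-\eta_-)\Big|\Big\rangle\le CR^{-1/2}.
\]
The identity $\av j=1$ implies $t^2-\max g\le F(t)\le t^2$. Hence $j-1=O(t^{-2})$ for large $|t|$, and $j-1\in L^1(\T\times\R)$. Letting $R\to\infty$ gives the second equation in \eqref{rdr}.

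\medskip
{\bf Step 5.} \emph{Uniqueness.} Let $(g_1,F_1)$ and $(g_2,F_2)$ solve \eqref{rdr}, and let $j_1,j_2$ be the corresponding functions. As in Step 4, $j_1-j_2$ is integrable. By \eqref{rdr}, it has zero mean in $x$ and zero integral in $t$. Therefore
\[
\int_\R\big\langle(j_1-j_2)\big((F_1+g_1)-(F_2+g_2)\big)\big\rangle\,dt=0 .
\]
The expression inside the mean is negative wherever $F_1+g_1\neq F_2+g_2$ and $t\ne0$. So $g_1-g_2$ is constant. Both minima vanish, so $g_1=g_2$, and then $F_1=F_2$ almost everywhere. In particular, the limit in Step 2 does not depend on the subsequence.

Finally, if $g\equiv0$, then $j\equiv1$ and $\mathcal T(\eta_+-\eta_-)=0$. The symbol of $\mathcal T$ never vanishes, so $\eta_+=\eta_-$. This completes the proof of Theorem \ref{thm3}. \qed

\section{Appendix}

The first lemma is due to Courant and Lebesgue.

\begin{lemma}\label{lem:CL}
Let $z$ be smooth in a disc $B_R$ and obey the maximum and minimum principles on concentric discs. Then, for $r<R$,
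\[
(\osc_{B_r}z)^2\log(R/r)\le C\int_{B_R}|\nabla z|^2 .
\]
\end{lemma}

\begin{proof}
For $r<s<R$, we have $(\osc_{B_r}z)^2\le(\osc_{\p B_s}z)^2\le Cs\int_{\p B_s}|\nabla z|^2$. Divide by $s$ and integrate.
\end{proof}

The second is a form of the truncation argument of De Giorgi and Stampacchia.

\begin{lemma}\label{lem:stamp}
Let $z\in C^1(\overline\Om)$ and $M>0$. Suppose that, for every $\lambda$,
\[
\int_{\{z>\lambda\}}|\nabla z|^2\le M\int_{\p\Om}(z-\lambda)_+ .
\]
If $m(\lambda)=|\{z>\lambda\}|\le|\Om|/2$, then $\max z\le\lambda+CM\,m(\lambda)^{1/2}$. The constant depends only on $\ell$, an upper bound for $L$, and a lower bound for $f_+-f_-$.
\end{lemma}

\begin{proof}
The function $\zeta=(z-\lambda)_+$ vanishes on half of $\Om$. The Sobolev--Poincar\'e and trace inequalities give
\[
\|\zeta\|_{L^2(\Om)}+\|\zeta\|_{L^1(\p\Om)}\le C\|\nabla\zeta\|_{L^1(\Om)} .
\]
Hence $\|\nabla\zeta\|_{L^1}^2\le m\|\nabla\zeta\|_{L^2}^2\le CMm\|\nabla\zeta\|_{L^1}$. It follows that $I(\lambda)=\int_\Om\zeta$ satisfies $I\le CMm^{3/2}$. The same holds at all higher levels.

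Since $I'=-m$, we have $(I^{1/3})'\le-cM^{-2/3}$ as long as $I>0$. Thus
\[
\max z-\lambda\le CM^{2/3}I(\lambda)^{1/3}\le CM\,m(\lambda)^{1/2}. \qedhere
\]
\end{proof}

\end{document}
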